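\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[Fractional moments and the Poisson-Dirichlet law]{A short proof of the Poisson-Dirichlet law for log-correlated Gaussian fields via fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
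At low temperature, the Gibbs measure of a log-correlated Gaussian field is carried by a few small clusters. Ganguly and Nam proved that the masses of these clusters have a Poisson-Dirichlet limit in every dimension $d$ and for every $\beta>\sqrt{2d}$, when the covariance is known only up to a bounded error.

We give a short proof of this theorem under the same assumptions. One fractional moment bound for branching random walk, proved here, supplies all the geometric information needed about the high points. Gaussian integration by parts then identifies the law of the masses. The only fact about log-correlated fields that we quote is the tightness of the centered maximum. The sharp estimate of Ganguly and Nam for the size of level sets follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kahane's \emph{Gaussian multiplicative chaos} \cite{k} is the random measure obtained by exponentiating $\beta$ times a Gaussian field with logarithmic correlations. In dimension $d$ its nature changes at $\beta_c=\sqrt{2d}$. Above this value the mass collects near the highest points of the field, and Carpentier and Le Doussal \cite{cld} predicted Poisson-Dirichlet statistics for the resulting atoms. After a number of results for particular models, Ganguly and Nam \cite{gn} proved the prediction for a general class of fields, with no Markov property and no convergence of the covariance. The purpose of this paper is to give a simpler proof of their theorem.

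\subsection{Main result}

Let $V_N=\{0,\dots,N-1\}^d$ and let $\phi_N=(\phi_v)_{v\in V_N}$ be a centered Gaussian field; the dependence of $\phi_v$ on $N$ is suppressed. We write $|\cdot|$ for the Euclidean norm, $\log_+x=\log(x\vee1)$, and $V_N^\delta$ for the set of points of $V_N$ at $\ell^\infty$-distance at least $\delta N$ from $\Z^d\setminus V_N$. The hypotheses are those of \cite{gn}, which originate in \cite{drz}.

\begin{assumption}\label{a1}
For some $\alpha_0>0$, all $N$ and all $u,v\in V_N$, we have $\var\phi_v\le\log N+\alpha_0$ and
\[
\E(\phi_u-\phi_v)^2\le 2\log_+|u-v|-|\var\phi_u-\var\phi_v|+4\alpha_0 .
\]
\end{assumption}

After expanding the square, the second condition reads
\begin{equation}\label{aa}
\cov(\phi_u,\phi_v)\ge\max\{\var\phi_u,\var\phi_v\}-\log_+|u-v|-2\alpha_0 .
\end{equation}

\begin{assumption}\label{a2}
For each $\delta>0$ there is $\alpha(\delta)<\infty$ such that, for all $N$ and all $u,v\in V_N^\delta$,
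\[
|\cov(\phi_u,\phi_v)-(\log N-\log_+|u-v|)|\le\alpha(\delta).
\]
\end{assumption}

The Gibbs measure at inverse temperature $\beta$ is
\[
\mu_N^\beta(\{v\})=\frac{e^{\beta\phi_v}}{\sum_{u\in V_N}e^{\beta\phi_u}} .
\]
For $s\in(0,1)$, let $x_1>x_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $x^{-1-s}dx$. Their sum $\Sigma$ is almost surely finite, and $\PD(s)$ is the law of $(x_i/\Sigma)_{i\ge1}$. The symbol $\mathsf{Ord}$ denotes the non-increasing rearrangement of a finite list, followed by zeros.

\begin{maintheorem}[{\cite[Theorem 1]{gn}}]\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold, let $\beta>\beta_c$, and suppose that $r_N\to\infty$ and $r_N/N\to0$. Then there is a random family $B_1,\dots,B_m\subseteq V_N$ of disjoint balls of radius $r_N$ for which
\[
\mathsf{Ord}\big((\mu_N^\beta(B_i))_{1\le i\le m}\big)\xrightarrow[N\to\infty]{\textup{law}}\PD(\beta_c/\beta)\qquad\text{in }\ell^1 .
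\]
In particular, for each $\e>0$ there is $k=k(\e,\beta_c/\beta)$ such that for large $N$, with probability at least $1-\e$, some $k$ of these balls have total mass greater than $1-\e$.
\end{maintheorem}

We also recover the second main result of \cite{gn}. Put
\[
m_N=\beta_c\log N-\frac{3}{2\beta_c}\log\log N,\qquad
\Gamma_N(t)=\{v\in V_N:\phi_v\ge m_N-t\}.
\]

\begin{maintheorem}[{\cite[Theorem 2]{gn}}]\label{level}
Under Assumptions \ref{a1} and \ref{a2}, for every $\e>0$,
\[
\lim_{t\to\infty}\liminf_{N\to\infty}\P\big(e^{(\beta_c-\e)t}\le|\Gamma_N(t)|\le e^{(\beta_c+\e)t}\big)=1 .
\]
\end{maintheorem}

We add two remarks.
\begin{itemize}
\item[1.] As in \cite{gn}, the balls are centered at local maxima, and the proof shows that the mass lies within distance $O(1)$ of these centers.
\item[2.] Beyond textbook tools, we quote two results: the tightness of $\max_v\phi_v-m_N$ (Theorem \ref{tight}) and the classical estimate \eqref{ballot} for a random walk to stay above a constant. Both are inputs of the same kind as those of \cite{gn}, and neither concerns the Gibbs measure. No statement from \cite{gn} is used.
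\end{itemize}

\subsection{Previous works}

\subsubsection{Branching random walk}
Hu and Shi \cite[Theorem 1.6]{hs} computed the fractional moments of the low temperature partition function up to a factor $n^{o(1)}$, where $n$ is the depth of the tree. Building on A\"id\'ekon \cite{a}, Madaule \cite[Proposition 2.1]{m} proved the sharp tail bound. Our Proposition \ref{brw} is a consequence of his result. We include a direct proof in the Gaussian case, so that no work is left to that reference. Treating the two halves of a path differently, and following its minimum on the second half, are ideas from \cite{as,a}. For the limit of the Gibbs measure on the tree, see \cite{brv}.

\subsubsection{The free field and $*$-scale invariant fields}
The atomic limit was obtained for $*$-scale invariant fields in \cite{mrv}. For the two-dimensional discrete Gaussian free field, Ding and Zeitouni \cite{dz} showed that high points are either microscopically close or macroscopically far apart. We borrow from them the idea of comparing fields indexed by pairs of points. Biskup and Louidor \cite{bl1,bl2} found the full extremal process of this field and deduced the Poisson-Dirichlet law.

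\subsubsection{Spin glass methods}
Arguin and Zindy \cite{az,az2} used the Ghirlanda-Guerra identities \cite{gg} to obtain Poisson-Dirichlet statistics for a one-dimensional field and for the free field; see also \cite{j,o}. Their results concern the overlap $\cov(\phi_u,\phi_v)/\log N$, which cannot tell distance $1$ from $N^{o(1)}$, or distance $N$ from $N^{1-o(1)}$. The integration by parts in Section \ref{sec:partition} is their method. It yields Theorem \ref{main} here because Section \ref{sec:level} resolves these scales.

\subsubsection{General log-correlated fields}
Ding, Roy and Zeitouni \cite{drz} proved tightness of the maximum under Assumptions \ref{a1} and \ref{a2}. They also showed that high points avoid the boundary and are not mesoscopically separated \cite[Proposition 1.1 and Lemma 3.3]{drz}. These last two facts are quoted in \cite{gn}, and are proved below.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{gn}. It controls level sets through the expected sum of the $\ell$ largest values, a modified branching random walk, and bootstrap arguments with auxiliary fields. It then shows that subsequential limits of a marked extremal process are invariant under a Brownian flow, classifies them by Liggett's theory \cite{l} as in \cite{bl1}, and passes from point processes to ranked weights. None of these steps is needed here.

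\subsection{Notations}
We write $B(v,r)=\{u\in\Z^d:|u-v|\le r\}$. For $A\subseteq V_N$, let
\[
Z_N(\beta,A)=\sum_{v\in A}e^{\beta(\phi_v-m_N)},\qquad Z_N(\beta)=Z_N(\beta,V_N).
\]
Assumptions \ref{a1} and \ref{a2} are in force throughout, and $N\ge3$. Constants $C$ may depend on $d$, $\alpha_0$ and the exponents $\beta,\theta,a,q$. Constants $C_\delta$ may also depend on $\alpha(\delta)$. We often use that $(\sum_iy_i)^q\le\sum_iy_i^q$ for $y_i\ge0$ and $q\in(0,1]$.

\subsection{Idea of proof}\leavevmode

\smallskip\noindent
\textbf{Geometry of the high points.} If the covariances of a field are changed by $O(1)$, a fractional moment of its partition function changes by a bounded factor. Such moments can therefore be estimated on a tree. There $\E Z_N(\beta)^q$ is bounded whenever $q\beta<\beta_c<\beta$, and we use this bound in three ways. At a slightly smaller $\beta$, it shows that $\mu_N^\beta$ is carried by $\Gamma_N(t)$ for large fixed $t$. Applied to the subtrees along the boundary, it shows that $\Gamma_N(t)$ lies in the bulk. Applied above and below a branch point, it shows that two high points split at height $j$ with probability at most $C\min\{j,n-j\}^{-9/8}$. The last bound is summable, which excludes all intermediate distances.

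\smallskip\noindent
\textbf{Law of the weights.} Sample points from $\mu_N^\beta$. By the above, their heights are $(\beta_c+o(1))\log N$. The covariance of two samples is $(1+o(1))\log N$ if they lie in the same ball, and $o(\log N)$ otherwise. Gaussian integration by parts then says that sample number $k+1$ joins a ball holding $i$ of the first $k$ samples with asymptotic probability $(i-\beta_c/\beta)/k$. This is the Chinese restaurant rule \cite[Chapter 3]{p}, which characterizes $\PD(\beta_c/\beta)$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the comparison with a tree, and Section \ref{sec:level} applies it to level sets. Section \ref{sec:partition} derives the sampling rule. Both theorems are proved in Section \ref{sec:main}. The moment bound for the tree is proved in Section \ref{sec:rw}, and a standard criterion for convergence to $\PD(s)$ in Section \ref{sec:basics}.

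\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison principle}
The following is a form of Kahane's inequality \cite{k}.

\begin{lemma}\label{compare}
Let $(X_i)$ and $(Y_i)$ be centered Gaussian vectors with the same finite index set, and let $L\ge0$. Suppose that $\var X_i\le\var Y_i+L$ and $\cov(X_i,X_j)\ge\cov(Y_i,Y_j)-L$ for all $i,j$. Then for $q\in(0,1)$,
\[
\E\Big(\sum_ie^{X_i}\Big)^q\le e^{L}\,\E\Big(\sum_ie^{Y_i}\Big)^q .
\]
\end{lemma}

\begin{proof}
Put $\Psi(x)=(\sum_ie^{x_i})^q$, $\nu_i=e^{x_i}/\sum_je^{x_j}$ and $D_{ij}=\cov(X_i,X_j)-\cov(Y_i,Y_j)$. Then
\[
\sum_{i,j}D_{ij}\partial_{ij}\Psi=q\Psi\cdot\Big(\sum_i\nu_iD_{ii}-(1-q)\sum_{i,j}\nu_i\nu_jD_{ij}\Big)\le 2L\Psi .
\]
Take $X$ and $Y$ independent, and let $\xi_t=\sqrt t\,X+\sqrt{1-t}\,Y$. For $0<t<1$, Gaussian integration by parts gives
\[
\frac{d}{dt}\E\Psi(\xi_t)=\frac12\sum_{i,j}D_{ij}\,\E\,\partial_{ij}\Psi(\xi_t)\le L\,\E\Psi(\xi_t).
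\]
Integrating over $t$ proves the lemma.
\end{proof}

\subsection{Branching random walk}
A \emph{dyadic box} of side $2^j$ is a set $2^jx+V_{2^j}$ with $x\in\Z^d$. The dyadic boxes contained in $V_{2^n}$ form a $2^d$-ary tree, whose leaves we identify with the points of $V_{2^n}$. A box $w$ of side $2^{n-k}$ has generation $|w|=k$, and $w_0,\dots,w_k=w$ is its ancestral line. Attach independent $\mathcal N(0,\log2)$ variables to all boxes other than the root, and let $\varphi_w$ be the sum of those attached to $w_1,\dots,w_k$. Set
\[
\sigma^2=2d\log2,\qquad H_w=\sigma^2|w|-\beta_c\varphi_w,\qquad W_k(\theta)=\sum_{|w|=k}e^{-\theta H_w}.
\]
Thus $H$ is a branching random walk with $\mathcal N(\sigma^2,\sigma^2)$ steps, and the law of $W_k(\theta)$ does not depend on $n\ge k$. The next estimate is proved in Section \ref{sec:rw}.

\begin{proposition}\label{brw}
If $0<a<1<\theta$, then $\E\,W_n(\theta)^{a/\theta}\le C(n+1)^{-3a/2}$ for all $n\ge0$.
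\end{proposition}

When comparing with $\phi_N$, we choose $n$ by $2N\le2^n<4N$. Then every leaf $v$ satisfies
\begin{equation}\label{dictionary}
e^{\beta(\varphi_v-m_N)}\le Cn^{3\theta/2}e^{-\theta H_v},\qquad\text{where }\theta=\beta/\beta_c .
\end{equation}
If the smallest dyadic box containing two leaves $u,v$ has side $2^j$, we say that they \emph{split at height $j$}. In that case $|u-v|\le\sqrt d\,2^j$, so
\begin{equation}\label{treecov}
\cov(\varphi_u,\varphi_v)=(n-j)\log2\le\log N-\log_+|u-v|+C .
\end{equation}

\subsection{The maximum}
We quote the following result.

\begin{theorem}[{\cite[Theorem 1.2]{drz}}]\label{tight}
Under Assumptions \ref{a1} and \ref{a2}, the sequence $\max_{v\in V_N}\phi_v-m_N$ is tight.
\end{theorem}

\section{Level sets of log-correlated Gaussian fields}\label{sec:level}

The following proposition contains all the geometric information we need.

\begin{proposition}\label{geometry}
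Let $t\ge0$, $\delta\in(0,1)$ and $r\ge2$.
\begin{itemize}
\item[(i)] If $\beta>\beta_c$ and $0<q<\beta_c/\beta$, then $\E Z_N(\beta)^q\le C$.
\item[(ii)] For $N$ large in terms of $\delta$, we have $\P(\Gamma_N(t)\not\subseteq V_N^\delta)\le Ce^{\beta_ct}\sqrt\delta$.
\item[(iii)] $\P(\exists\,u,v\in\Gamma_N(t)\cap V_N^\delta:\ r\le|u-v|\le N/r)\le C_\delta\,e^{\beta_ct}(\log r)^{-1/8}$.
\end{itemize}
\end{proposition}

We first note what (i) says about the Gibbs measure. For $\beta_c<\gamma<\beta$, a termwise comparison gives
\begin{equation}\label{low}
\mu_N^\beta(\Gamma_N(t)^c)\le e^{-(\beta-\gamma)t}R_N,\qquad R_N:=Z_N(\gamma)/Z_N(\beta).
\end{equation}
The sequence $Z_N(\gamma)$ is tight by (i), and $1/Z_N(\beta)\le e^{-\beta(\max_v\phi_v-m_N)}$ is tight by Theorem \ref{tight}. Hence $R_N$ is tight, and
\begin{equation}\label{freeze}
\lim_{t\to\infty}\limsup_{N\to\infty}\E\,\mu_N^\beta(\Gamma_N(t)^c)=0 .
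\end{equation}

\subsection{The partition function and the boundary}

\begin{proof}[Proof of Proposition \ref{geometry} (i) and (ii)]
Let $\theta=\beta/\beta_c>1$ and $a\in(0,1)$. We begin by equalizing variances, as in \cite{drz}. Let $G$ be an independent standard Gaussian, and put
\[
X_v=\phi_v+c_vG,\qquad c_v=(\log N+\alpha_0-\var\phi_v)^{1/2}.
\]
Then $\var X_v\le\var\varphi_v+\alpha_0$. Since $c_uc_v\ge\min\{c_u^2,c_v^2\}$, \eqref{aa} and \eqref{treecov} give
\[
\cov(X_u,X_v)\ge\log N-\log_+|u-v|-\alpha_0\ge\cov(\varphi_u,\varphi_v)-C .
\]
The event $\{G\ge0\}$ has probability $1/2$, is independent of $\phi_N$, and implies $X_v\ge\phi_v$ for all $v$. So Lemma \ref{compare} and \eqref{dictionary} yield, for any $A\subseteq V_N$,
\[
\E Z_N(\beta,A)^{a/\theta}\le2\,\E\Big(\sum_{v\in A}e^{\beta(X_v-m_N)}\Big)^{a/\theta}\le Cn^{3a/2}\,\E\Big(\sum_{v\in A}e^{-\theta H_v}\Big)^{a/\theta}.
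\]

Suppose that $A$ is covered by $M$ boxes of generation $k\le n/2$. The sum of $e^{-\theta H_v}$ over the leaves of such a box $w$ is $e^{-\theta H_w}$ times an independent copy of $W_{n-k}(\theta)$. Moreover $\E e^{-aH_w}=2^{kd(a^2-2a)}$. By subadditivity and Proposition \ref{brw},
\begin{equation}\label{cover}
\E Z_N(\beta,A)^{a/\theta}\le CM\,2^{kd(a^2-2a)} .
\end{equation}
Part (i) is the case $k=0$, $M=1$, $a=q\theta$.

For (ii), take $\beta=2\beta_c$, $a=1-\frac1{4d}$ and $k=\lfloor\log_2(1/\delta)\rfloor$. The set $A=V_N\setminus V_N^\delta$ is a union of $2d$ slabs of width at most $\delta N\le2^{n-k}$. We may therefore take $M=4d\,2^{k(d-1)}$, and the right side of \eqref{cover} is at most $C2^{k(d(1-a)^2-1)}\le C\sqrt\delta$. If $\Gamma_N(t)$ meets $A$, then $Z_N(\beta,A)^{a/\theta}\ge e^{-\beta_ct}$. Markov's inequality proves (ii).
\end{proof}

\subsection{Pairs of high points}

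\begin{proof}[Proof of Proposition \ref{geometry} (iii)]
We keep $\beta=2\beta_c$, $\theta=2$ and $a=1-\frac1{4d}\ge\frac34$.

\smallskip
\textbf{Step 1. Pairs in the tree.} For $1\le j\le n$, let $T_j$ be the sum of $e^{-\theta(H_u+H_v)}$ over all ordered pairs of leaves that split at height $j$. Then
\[
T_j=\sum_{|w|=n-j}e^{-2\theta H_w}\sum_{w'\ne w''}Q_{w'}Q_{w''},\qquad Q_{w'}=\sum_{v\in w'}e^{-\theta(H_v-H_w)},
\]
where $w',w''$ run over the children of $w$. The variables $Q_{w'}$ are independent of one another and of the $\sigma$-field $\mathcal F$ of the first $n-j$ generations. Each is at most a copy of $W_j(\theta)$. Subadditivity and Proposition \ref{brw} give
\[
\E\big[T_j^{a/\theta}\,\big|\,\mathcal F\big]\le C(j+1)^{-3a}\,W_{n-j}(2a).
\]
Take square roots and use Jensen's inequality. Since $2a>1$, Proposition \ref{brw} applies once more, now with $2a$ in place of $\theta$, and
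\begin{equation}\label{pairs}
\E\,T_j^{a/(2\theta)}\le C(j+1)^{-3a/2}\,\E\,W_{n-j}(2a)^{1/2}\le C\big((j+1)(n-j+1)\big)^{-3a/2}.
\end{equation}

\textbf{Step 2. Shifting the grid.} Nearby points may split high up in the tree. The usual remedy is to translate the dyadic grid. For $1\le j<n$ and $z\in\{0,2^{j-1}\}^d$, let $\mathcal P_{j,z}$ be the set of pairs $(u,v)$ of points of $V_N^\delta$ such that
\[
|u-v|\ge2^{j-2}\quad\text{and}\quad u+z,\ v+z\text{ split at height }j .
\]
Note that $V_N+z\subseteq V_{2^n}$. We claim that every pair of distinct points $u,v\in V_N^\delta$ belongs to one of these sets.

Call $j\ge1$ admissible if, for some $z\in\{0,2^{j-1}\}^d$, the points $u+z$ and $v+z$ lie in one dyadic box of side $2^j$. The value $n-1$ is admissible, with $z=0$. So is every $j\ge1$ with $|u-v|\le2^{j-1}$. Indeed, in each coordinate $u$ and $v$ then lie in the union of two adjacent dyadic intervals of length $2^{j-1}$, and a shift by $0$ or $2^{j-1}$ makes that union dyadic.

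Let $j$ be the least admissible value, and $z$ a corresponding shift. If $j=1$, then $(u,v)\in\mathcal P_{1,z}$ because $u\ne v$. If $j\ge2$, minimality shows that $|u-v|>2^{j-2}$, and that $u$ and $v$ lie in different dyadic boxes of side $2^{j-1}$. The shift by $z$ preserves the latter property. Hence $(u,v)\in\mathcal P_{j,z}$, as claimed.

\smallskip
\textbf{Step 3. Comparison.} Fix $j$ and $z$. For $(u,v)\in\mathcal P_{j,z}$, put
\[
X_{u,v}=\beta(\phi_u+\phi_v),\qquad Y_{u,v}=\beta(\varphi_{u+z}+\varphi_{v+z}).
\]
By Assumption \ref{a2} and \eqref{treecov}, $\cov(\phi_u,\phi_{u'})\ge\cov(\varphi_{u+z},\varphi_{u'+z})-C_\delta$ for all $u,u'\in V_N^\delta$. Adding four such inequalities verifies the covariance condition of Lemma \ref{compare}. The variance condition holds because $\var\phi_u\le n\log2+\alpha_0$ for all $u$, while for $(u,v)\in\mathcal P_{j,z}$,
\[
\cov(\phi_u,\phi_v)\le\log N-\log2^{j-2}+\alpha(\delta)\le\cov(\varphi_{u+z},\varphi_{v+z})+C_\delta .
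\]
We now use Markov's inequality, then Lemma \ref{compare} with \eqref{dictionary}, and finally \eqref{pairs} with $3a/2\ge9/8$:
\begin{align*}
\P\big(\mathcal P_{j,z}\cap\Gamma_N(t)^2\ne\varnothing\big)
&\le e^{\beta_ct}\,\E\Big(\sum_{(u,v)\in\mathcal P_{j,z}}e^{X_{u,v}-2\beta m_N}\Big)^{a/(2\theta)}\\
&\le C_\delta\,e^{\beta_ct}\,n^{3a/2}\,\E\,T_j^{a/(2\theta)}
\le C_\delta\,e^{\beta_ct}\min\{j,n-j\}^{-9/8}.
\end{align*}
Pairs in $\mathcal P_{j,z}$ satisfy $2^{j-2}\le|u-v|\le\sqrt d\,2^j$. So $r\le|u-v|\le N/r$ forces $\min\{j,n-j\}\ge\log_2r-C$. Summing over these $j$, and over the $2^d$ shifts for each, proves (iii).
\end{proof}

\section{The partition generated by Gibbs samples}\label{sec:partition}

Fix $\beta$ and $(r_N)$ as in Theorem \ref{main}, and write $\mu=\mu_N^\beta$ and $s=\beta_c/\beta$. Order the points of $V_N$ by their field values, breaking any ties lexicographically. Call $v$ a \emph{center} if it is the highest point of $B(v,2r_N)\cap V_N$ and $B(v,r_N)\subseteq V_N$. Let $B_1,\dots,B_m$ be the balls of radius $r_N$ around the centers. They are disjoint, since two centers are more than $2r_N$ apart.

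Given the field, let $u_1,u_2,\dots$ be independent samples from $\mu$. From now on $\P$ and $\E$ also average over these samples. Write $i\sim l$ if $i=l$, or if $u_i$ and $u_l$ lie in the same one of the balls $B_1,\dots,B_m$. Let $\Pi_k$ be the resulting partition of $[k]=\{1,\dots,k\}$. For a partition $\pi$ of $[k]$ and a block $b$ of $\pi$, let $\pi^b$ be the partition of $[k+1]$ obtained by adding $k+1$ to $b$. The goal of this section is the following sampling rule.

\begin{proposition}\label{rule}
For every $k\ge1$, every partition $\pi$ of $[k]$ and every block $b$ of $\pi$,
\begin{equation}\label{crp}
\P(\Pi_{k+1}=\pi^b)=\frac{|b|-s}{k}\,\P(\Pi_k=\pi)+o(1)\qquad\text{as }N\to\infty .
\end{equation}
\end{proposition}

The balls depend on the field. In order to integrate by parts, we replace the relation $i\sim l$ by $J_{il}=\one\{|u_i-u_l|\le r_N\}$, which depends on the samples alone. Let $K(u,v)=\cov(\phi_u,\phi_v)$ be the covariance kernel.

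\begin{lemma}\label{samples}
Fix $i$ and $l$, not necessarily distinct. As $N\to\infty$,
\[
\P\big(J_{il}\ne\one\{i\sim l\}\big)\to0,\qquad
\E\Big|\frac{K(u_i,u_l)}{\log N}-J_{il}\Big|\to0,\qquad
\E\Big|\frac{\phi_{u_i}}{\log N}-\beta_c\Big|\to0 .
\]
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{rule}]
For $v,v_1,\dots,v_k\in V_N$,
\[
\frac{\partial}{\partial\phi_v}\prod_{l=1}^k\mu(\{v_l\})=\beta\Big(\sum_{l=1}^k\one\{v_l=v\}-k\mu(\{v\})\Big)\prod_{l=1}^k\mu(\{v_l\}).
\]
Let $F$ be a deterministic function of $(u_1,\dots,u_k)$, and let $i\le k$. Sum over the values $v_1,\dots,v_k$ of the samples, and apply the integration by parts formula $\E[\phi_{v_i}\Psi(\phi_N)]=\sum_vK(v_i,v)\,\E[\partial_v\Psi(\phi_N)]$ to each term. This gives
\begin{equation}\label{ibp}
\E[\phi_{u_i}F]=\beta\,\E\Big[F\Big(\sum_{l=1}^kK(u_i,u_l)-kK(u_i,u_{k+1})\Big)\Big].
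\end{equation}
Take $i\in b$. Let $F$ be the indicator that, for all $l,l'\le k$, we have $J_{ll'}=1$ exactly when $l$ and $l'$ are in the same block of $\pi$. Then $F\sum_{l\le k}J_{il}=|b|F$. Dividing \eqref{ibp} by $\beta\log N$ and using the last two limits in Lemma \ref{samples}, we obtain
\[
s\,\E F=|b|\,\E F-k\,\E[FJ_{i,k+1}]+o(1).
\]
By the first limit, $\E F=\P(\Pi_k=\pi)+o(1)$ and $\E[FJ_{i,k+1}]=\P(\Pi_{k+1}=\pi^b)+o(1)$. This is \eqref{crp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{samples}]
Let $\mathcal G$ be the event that $u_i,u_l\in\Gamma_N(t)\subseteq V_N^\delta$ and that no two points of $\Gamma_N(t)$ are at a distance in $[r,N/r]$. Given $\e>0$, choose $t$ by \eqref{freeze}, then $\delta$ by Proposition \ref{geometry} (ii), and then $r$ by Proposition \ref{geometry} (iii), so that $\P(\mathcal G)\ge1-\e$ for all large $N$. We may also assume that $r\le r_N<\delta N$ and $2r_N\le N/r$.

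On $\mathcal G$, two points of $\Gamma_N(t)$ within distance $2r_N$ are in fact within distance $r$. Hence $|u-v|\le r_N$ is an equivalence relation on $\Gamma_N(t)$; call its classes \emph{clusters}. The highest point of a cluster is a center. Indeed, it lies in $V_N^\delta$, and any higher point within distance $2r_N$ would belong to the same cluster. So each cluster is contained in one of the balls. Conversely, two points of $\Gamma_N(t)$ in the same ball are within distance $2r_N$, and so lie in the same cluster. Thus $J_{il}=\one\{i\sim l\}$ on $\mathcal G$, which gives the first limit.

On $\mathcal G$, either $|u_i-u_l|<r$ and $J_{il}=1$, or $N/r<|u_i-u_l|\le\sqrt d\,N$ and $J_{il}=0$. In both cases Assumption \ref{a2} gives
\[
|K(u_i,u_l)-J_{il}\log N|\le\alpha(\delta)+\log(r\sqrt d).
\]
Since $|K|\le\log N+\alpha_0$ everywhere, the second limit follows.

Finally, $m_N-t\le\phi_{u_i}\le\max_v\phi_v$ on $\mathcal G$. By Theorem \ref{tight}, $\phi_{u_i}/\log N\to\beta_c$ in probability. With $\tau=\log N+\alpha_0$, Jensen's inequality gives
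\[
\E\max_v\phi_v^2\le4\tau\log\sum_v\E e^{\phi_v^2/(4\tau)}\le4\tau\log(\sqrt2\,N^d).
\]
So $\phi_{u_i}/\log N$ is bounded in $L^2$, and the convergence holds in $L^1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Let $\Delta$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $\sum_jp_j\le1$. Given $p\in\Delta$, label the positive integers independently. Each receives the label $j$ with probability $p_j$, and with the remaining probability a label shared with no other integer. The \emph{sampling partition} of $[k]$ groups the integers with equal labels. The next criterion is a standard part of the theory of Kingman and Pitman \cite{ki,p}; a proof is included in Section \ref{sec:basics}.

\begin{lemma}\label{criterion}
Let $s\in(0,1)$, and let $p^N$ be random elements of $\Delta$ whose sampling partitions satisfy \eqref{crp} for all $k$, $\pi$ and $b$. Then $p^N$ converges in law to $\PD(s)$ in $\ell^1$.
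\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take the balls of Section \ref{sec:partition}, and let $p^N=\mathsf{Ord}((\mu_N^\beta(B_i))_{i\le m})$. Its sampling partitions have the law of the $\Pi_k$. Proposition \ref{rule} and Lemma \ref{criterion} therefore give the convergence to $p\sim\PD(\beta_c/\beta)$.

For the last assertion, choose $k$ so that the open set $\{p_1+\dots+p_k>1-\e,\ p_k>0\}$ has probability greater than $1-\e$ under $\PD(\beta_c/\beta)$, and apply the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
We may assume that $\e<\beta_c$. Put $\gamma=\beta_c+\e/2$. The upper bound holds because $|\Gamma_N(t)|\le e^{\gamma t}Z_N(\gamma)$. By Proposition \ref{geometry} (i) and Markov's inequality, its failure probability is in fact exponentially small in $t$, uniformly in $N$.

For the lower bound, apply Theorem \ref{main} with $\beta=2\beta_c$ and $r_N=\sqrt N$, so that $p^N$ converges to $p\sim\PD(1/2)$. Let $k=\lfloor e^{(\beta_c-\e)t}\rfloor$. If $|\Gamma_N(t)|\le k$, then $\Gamma_N(t)$ meets at most $k$ of the balls, and \eqref{low} gives
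\[
k\sum_{i>k}p_i^N\le k\,\mu_N^\beta(\Gamma_N(t)^c)\le e^{-\e t/2}R_N .
\]
By the portmanteau theorem,
\[
\limsup_{N\to\infty}\P(|\Gamma_N(t)|\le k)\le\sup_N\P(R_N>e^{\e t/4})+\P\Big(k\sum_{i>k}p_i\le e^{-\e t/4}\Big).
\]
As $t\to\infty$, the first term vanishes by tightness. The Poisson process defining $\PD(1/2)$ has on average $2x^{-1/2}$ points above $x$, so $i^2x_i\to4$ almost surely by the law of large numbers. Hence $k\sum_{i>k}p_i\to4/\Sigma>0$ almost surely, and the second term vanishes too.
\end{proof}

\section{Random walk estimates}\label{sec:rw}

This section proves Proposition \ref{brw}.

\subsection{Gaussian random walk}
Let $(S_k)$ be a random walk with $S_0=0$ and $\mathcal N(0,\sigma^2)$ steps. We use the classical bound (see \cite{ko} or \cite[Appendix A]{as})
\begin{equation}\label{ballot}
\P\Big(\min_{l\le k}S_l\ge-x\Big)\le\frac{C(1+x)}{\sqrt{k+1}},\qquad x\ge0,\ k\ge0 .
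\end{equation}
The next lemma cuts a path into three pieces, as in \cite[Lemma A.1]{as}.

\begin{lemma}\label{three}
Let $i,j\ge0$ be integers with $i+j<k$, and let $x,y\ge0$. For measurable $g\ge0$,
\[
\E\Big[g(S_k);\ \min_{l\le i}S_l\ge-x,\ \min_{k-j\le l\le k}S_l\ge S_k-y\Big]\le\frac{C(1+x)(1+y)}{\sqrt{(i+1)(j+1)(k-i-j)}}\int_\R g .
\]
\end{lemma}

\begin{proof}
The first event depends on the first $i$ steps, and the second on the last $j$ steps. They are independent, and their probabilities are bounded by \eqref{ballot}, applied for the second to the reversed walk $(S_{k-l}-S_k)_l$. Given these $i+j$ steps, $S_k$ has a density bounded by $C(k-i-j)^{-1/2}$.
\end{proof}

\subsection{Branching random walk}
The density of $\mathcal N(\sigma^2,\sigma^2)$ with respect to $\mathcal N(0,\sigma^2)$ is $e^{x-\sigma^2/2}=2^{-d}e^x$. This gives the many-to-one formula: for measurable $g\ge0$,
\begin{equation}\label{mto}
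\E\sum_{|w|=k}g(H_{w_0},\dots,H_{w_k})=\E\big[e^{S_k}g(S_0,\dots,S_k)\big].
\end{equation}

\begin{proof}[Proof of Proposition \ref{brw}]
The case $n=0$ is trivial, so let $n\ge1$. Being an $\ell^\theta$-norm, $W_n(\theta)^{1/\theta}$ is non-increasing in $\theta$. We may therefore assume that $1<\theta<3/2$. It suffices to show that
\begin{equation}\label{tail}
\P\big(n^{3/2}W_n(\theta)^{1/\theta}\ge e^x\big)\le C(1+x)e^{-x},\qquad x\ge0,
\end{equation}
since this bound is integrable against $e^{ax}dx$.

\smallskip
\textbf{Step 1. Paths that stay nonnegative.} By \eqref{mto},
\[
\kappa_j:=\E\sum_{|v|=j}e^{-\theta H_v}\one\Big\{\min_{l\le j}H_{v_l}\ge0\Big\}=\E\Big[e^{-(\theta-1)S_j};\ \min_{l\le j}S_l\ge0\Big].
\]
For $j\ge1$, split the last expectation according to the integer $y\ge1$ with $S_j\in[y-1,y)$. On each piece the whole path stays above $S_j-y$. Lemma \ref{three}, with $x=0$ and both end pieces of length $\lfloor j/3\rfloor$, gives
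\begin{equation}\label{kappa}
\kappa_j\le Cj^{-3/2}\sum_{y\ge1}(1+y)e^{-(\theta-1)(y-1)}\le C(j+1)^{-3/2}.
\end{equation}
The final bound also holds for $\kappa_0=1$.

\smallskip
\textbf{Step 2. Cutting at the minimum.} The sequence $W_k(1)$ is a nonnegative martingale of mean one. By Doob's inequality, the event $\mathcal A=\{H_w\ge-x\text{ for all }w\}$ has probability at least $1-e^{-x}$.

Let $h=\lceil n/2\rceil$. Call a box $w$ of generation $k\in[h,n]$ a \emph{record} if
\[
\min_{l\le h/2}H_{w_l}\ge-x\qquad\text{and}\qquad\min_{h\le l\le k}H_{w_l}\ge H_w .
\]
For $|w|=k$, define
\[
U_w=\sum_{v\in w}e^{-\theta(H_v-H_w)}\one\Big\{\min_{k\le l\le n}H_{v_l}\ge H_w\Big\},
\]
the sum being over leaves. This variable has mean $\kappa_{n-k}$ and is independent of the first $k$ generations. Assign each leaf to its ancestor with the smallest value of $H$ among generations $h,\dots,n$. On $\mathcal A$ that ancestor is a record, so
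\[
W_n(\theta)\le\sum_{w\text{ record}}e^{-\theta H_w}U_w\qquad\text{on }\mathcal A .
\]

\textbf{Step 3. A truncated first moment.} Let $\lambda=(n^{3/2}e^{-x})^\theta$, so that the event in \eqref{tail} is $\{\lambda W_n(\theta)\ge1\}$. The function $y\mapsto1\wedge y$ is subadditive and concave on $[0,\infty)$. Hence
\[
\P(\lambda W_n(\theta)\ge1,\ \mathcal A)\le\E\sum_{w\text{ record}}1\wedge\big(\lambda e^{-\theta H_w}U_w\big)\le\E\sum_{w\text{ record}}1\wedge\big(\lambda\kappa_{n-|w|}e^{-\theta H_w}\big).
\]
To the records of generation $k$, apply \eqref{mto} and then Lemma \ref{three} with $i=\lfloor h/2\rfloor$, $j=k-h$ and $y=0$. For $c>0$,
\[
\int_\R e^{\xi}\,(1\wedge ce^{-\theta\xi})\,d\xi=\frac{\theta}{\theta-1}\,c^{1/\theta}.
\]
Together with \eqref{kappa}, this gives
\[
\P(\lambda W_n(\theta)\ge1,\ \mathcal A)\le\frac{C(1+x)\lambda^{1/\theta}}{n}\sum_{k=h}^n(k-h+1)^{-1/2}(n-k+1)^{-3/(2\theta)} .
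\]
Recall that $3/(2\theta)>1$. The terms with $k\ge(h+n)/2$ therefore contribute at most $Cn^{-1/2}$ to the sum. The other terms contribute at most $Cn^{1/2-3/(2\theta)}\le Cn^{-1/2}$. The right side is thus at most $C(1+x)e^{-x}$. Adding $\P(\mathcal A^c)\le e^{-x}$ proves \eqref{tail}.
\end{proof}

\section{Basics of random partitions and their convergence}\label{sec:basics}

\begin{proof}[Proof of Lemma \ref{criterion}]
For a partition $\pi$ of $[k]$, let $f_N(\pi)$ and $f(\pi)$ be the probabilities that the sampling partition equals $\pi$, for $p^N$ and for $p=(x_i/\Sigma)\sim\PD(s)$ respectively.

\smallskip
\textbf{Step 1. The rule is exact for $\PD(s)$.} Let $\pi$ have block sizes $k_1,\dots,k_\ell$. Then
\[
f(\pi)=\E\sum_{i_1,\dots,i_\ell\text{ distinct}}\Sigma^{-k}\prod_{j=1}^\ell x_{i_j}^{k_j},\qquad
\Sigma^{-k}=\frac1{(k-1)!}\int_0^\infty\lambda^{k-1}e^{-\lambda\Sigma}\,d\lambda .
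\]
The Mecke formula for Poisson processes replaces the sum over distinct points by an integral over $y_1,\dots,y_\ell$ against the intensity measure, with $\Sigma$ replaced by $\Sigma+y_1+\dots+y_\ell$. Writing $g_j=\int_0^\infty y^{j-1-s}e^{-y}dy$, we get
\[
f(\pi)=\frac{g_{k_1}\cdots g_{k_\ell}}{(k-1)!}\int_0^\infty\lambda^{\ell s-1}\,\E e^{-\lambda\Sigma}\,d\lambda .
\]
The integral depends on $\pi$ only through $\ell$, and $g_{j+1}=(j-s)g_j$. Hence $f(\pi^b)=\frac{|b|-s}{k}f(\pi)$.

\smallskip
\textbf{Step 2. Convergence of the partitions.} We show that $f_N(\pi)\to f(\pi)$ by induction on $k$. The case $k=1$ is trivial. For partitions of $[k+1]$ of the form $\pi^b$, use \eqref{crp} and Step 1. Any other partition of $[k+1]$ consists of some $\pi$ and the singleton $\{k+1\}$. Its probability is $f_N(\pi)-\sum_bf_N(\pi^b)$, which converges to the right limit.

\smallskip
\textbf{Step 3. Convergence of the weights.} Give $\Delta$ the product topology, in which it is compact. Since $p_i\le1/i$, the power sums $P_j(p)=\sum_ip_i^j$ with $j\ge2$ are continuous on $\Delta$. They separate points: $p_1=\lim_jP_j(p)^{1/j}$, and one can subtract $p_1^j$ and repeat. By the Stone-Weierstrass theorem, the polynomials in these power sums are dense in $C(\Delta)$.

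The expectation of $P_{j_1}\cdots P_{j_\ell}$ is the probability that each of $\ell$ given disjoint sets, of sizes $j_1,\dots,j_\ell$, is contained in a block of the sampling partition. By Step 2 these expectations converge to their values under $\PD(s)$. So $p^N\to p$ in law in the product topology.

Finally, by Scheff\'e's lemma, the inclusion of $\Delta$ in $\ell^1$ is continuous at every sequence of sum one. Since $\sum_ip_i=1$ almost surely, the continuous mapping theorem gives convergence in law in $\ell^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{as} E. A\"id\'ekon and Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof, \emph{Period. Math. Hungar.} 61 (2010), 43--54.

\bibitem{az} L.-P. Arguin and O. Zindy, Poisson-Dirichlet statistics for the extremes of a log-correlated Gaussian field, \emph{Ann. Appl. Probab.} 24 (2014), 1446--1481.

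\bibitem{az2} L.-P. Arguin and O. Zindy, Poisson-Dirichlet statistics for the extremes of the two-dimensional discrete Gaussian free field, \emph{Electron. J. Probab.} 20 (2015), no. 59.

\bibitem{brv} J. Barral, R. Rhodes and V. Vargas, Limiting laws of supercritical branching random walks, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 535--538.

\bibitem{bl1} M. Biskup and O. Louidor, Extreme local extrema of two-dimensional discrete Gaussian free field, \emph{Comm. Math. Phys.} 345 (2016), 271--304.

\bibitem{bl2} M. Biskup and O. Louidor, Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field, \emph{Adv. Math.} 330 (2018), 589--687.

\bibitem{cld} D. Carpentier and P. Le Doussal, Glass transition of a particle in a random potential, front selection in nonlinear renormalization group, and entropic phenomena in Liouville and sinh-Gordon models, \emph{Phys. Rev. E} 63 (2001), 026110.

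\bibitem{drz} J. Ding, R. Roy and O. Zeitouni, Convergence of the centered maximum of log-correlated Gaussian fields, \emph{Ann. Probab.} 45 (2017), 3886--3928.

\bibitem{dz} J. Ding and O. Zeitouni, Extreme values for two-dimensional discrete Gaussian free field, \emph{Ann. Probab.} 42 (2014), 1480--1515.

\bibitem{gn} S. Ganguly and K. Nam, Universality of Poisson-Dirichlet law for log-correlated Gaussian fields via level set statistics, arXiv:2302.03010 (2023).

\bibitem{gg} S. Ghirlanda and F. Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity, \emph{J. Phys. A} 31 (1998), 9149--9155.

\bibitem{hs} Y. Hu and Z. Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees, \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{j} A. Jagannath, On the overlap distribution of branching random walks, \emph{Electron. J. Probab.} 21 (2016).

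\bibitem{k} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{ki} J. F. C. Kingman, The representation of partition structures, \emph{J. London Math. Soc.} (2) 18 (1978), 374--380.

\bibitem{ko} M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{l} T. M. Liggett, Random invariant measures for Markov chains, and independent particle systems, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 297--313.

\bibitem{m} T. Madaule, Convergence in law for the branching random walk seen from its tip, \emph{J. Theoret. Probab.} 30 (2017), 27--63; arXiv:1107.2543.

\bibitem{mrv} T. Madaule, R. Rhodes and V. Vargas, Glassy phase and freezing of log-correlated Gaussian potentials, \emph{Ann. Appl. Probab.} 26 (2016), 643--690.

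\bibitem{o} F. Ouimet, Poisson-Dirichlet statistics for the extremes of a randomized Riemann zeta function, \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{p} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Mathematics 1875, Springer, 2006.

\end{thebibliography}

\end{document}
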